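# Exact scaling laws at non-thermal fixed points of a two-component Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The infrared scaling of a two-dimensional two-component Bose gas is derived from the coupled Gross-Pitaevskii equations in the limit of small healing length. On either side of the miscible-immiscible transition we construct an ensemble of solutions that is stationary and far from equilibrium. It contains freely moving vortices and, in the immiscible regime, a domain wall. We prove that its momentum distribution has a $k^{-4}$ tail in the miscible regime and a sum of $k^{-3}$ and $k^{-4}$ tails in the immiscible regime, and we obtain both amplitudes. For this ensemble, the result proves the expectation of Karl, Nowak and Gasenzer that the apparent exponent $3.5$ splits into $4$ and $3$. The crossover lies at $\pi^2$ times the number of vortices per unit wall length. The splitting therefore requires many vortices, and it ends in the infrared in a Gaussian peak whose width we determine.

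## I. Introduction

Isolated quantum gases can spend long times in states whose correlations are insensitive to microscopic details and yet far from thermal. The main signature of such a non-thermal fixed point is a power law $n(k)\sim k^{-\zeta}$ in the momentum distribution.

Karl, Nowak and Gasenzer [1] simulated this behaviour for two components in two dimensions. They found $\zeta\simeq4$ in the miscible regime, $\zeta\simeq3.5$ in the immiscible regime and $\zeta\simeq3$ at the transition. Their late immiscible state has two domains, nearly straight walls, and vortices with empty or filled cores. They read the value $3.5$ as a superposition of wall and vortex spectra, and expected a much larger grid to show $\zeta=4$ at the lowest momenta and $\zeta=3$ above.

Defect-dominated scaling has since been examined in further simulations [2–4], and kinetic theory describes the scaling of gases with many components [5]. The defect tails themselves are instances of Porod's law. Their amplitudes for prescribed defects were given by Bray and Humayun [6], and random vortex configurations were studied in Ref. [7]. The momentum distribution has also been related to the velocity statistics [8], which are known for random point vortices [9]. These calculations assume the form of the field. They do not show that the wave equation preserves it.

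For one component, that step is the point-vortex law of Colliander and Jerrard [10] and Lin and Xin [11]. Jerrard and Spirn [12] applied it to random vortices, and a miscible two-component version is due to Zhu [13]. A wall adds a difficulty, since its energy grows like the inverse healing length while the vortex motion is set by energy differences of order one. Aftalion and Sandier [14] separated wall and vortex energies for ground states of rotating mixtures.

In this article we derive the exponents from the equations of motion, for every coupling ratio away from the transition point. To our knowledge, neither the vortex law in the presence of a wall nor a derivation of the spectrum below from the dynamics has been given before. Our argument for the vortex motion follows the scheme of Refs. [10,11], and the separation of modulus and phase energies follows Ref. [14].

In Sect. II we define the ensemble and state the result. Sect. III contains the proof and its consequences in the two regimes. We conclude in Sect. IV.

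## II. The two-component Bose gas

### A. Equations of motion

We use the model of Ref. [1], with intra-species coupling $g$, inter-species coupling $\alpha g\ge0$, and total density $n_0$. The gas fills a square of side $L$ with Neumann boundary conditions. Lengths, times and densities are measured in units of $L$, $mL^2$ and $n_0$, with $\hbar=1$. On $\Omega=(0,1)^2$,

$$
\mathrm i\partial_t\phi_j=-\tfrac12\nabla^2\phi_j+\frac1{\varepsilon^2}\frac{\partial V}{\partial\rho_j}\phi_j,\qquad \rho_j=|\phi_j|^2,\quad j=1,2. \tag{1}
$$

Here $\varepsilon=\sqrt2\,\xi/L$, and $\xi=(2mgn_0)^{-1/2}$ is the healing length. After subtracting the chemical potential,

$$
V=\begin{cases}\tfrac12(\rho_1-\tfrac12)^2+\tfrac12(\rho_2-\tfrac12)^2+\alpha(\rho_1-\tfrac12)(\rho_2-\tfrac12),&\alpha<1,\\[2pt] \tfrac12(\rho_1+\rho_2-1)^2+(\alpha-1)\rho_1\rho_2,&\alpha>1.\end{cases}
$$

Even reflection turns a solution into a periodic one on the torus $\mathbb T$ of side $2$. We take smooth data on $\mathbb T$, for which solutions are global [15].

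The particle numbers and the energy $E=\int_\Omega e$, with $e=\frac12\sum_j|\nabla\phi_j|^2+V/\varepsilon^2$, are conserved. The currents $J_j=\operatorname{Im}(\bar\phi_j\nabla\phi_j)$ obey

$$
\partial_t\rho_j+\operatorname{div}J_j=0,\qquad \partial_t(J_1+J_2)+\operatorname{div}\Pi=\nabla p, \tag{2}
$$

where $\Pi=\sum_j\operatorname{Re}(\nabla\bar\phi_j\otimes\nabla\phi_j)$ and $p$ is a scalar.

Our observable is the fraction of particles in the mode $k\in\pi\mathbb Z^2$,

$$
n(k)=\frac{\sum_j\left|\frac14\int_{\mathbb T}e^{-\mathrm ik\cdot x}\phi_j\right|^2}{\int_\Omega(\rho_1+\rho_2)}.
$$

### B. Miscible-immiscible transition

To treat both regimes together, we let component $j$ occupy a rectangle $\Omega_j$ with density $\bar\rho$, and denote the wall length by $\ell$.

| Regime | $\Omega_1$ | $\Omega_2$ | $\bar\rho$ | $\ell$ |
|---|---|---|---|---|
| $\alpha<1$ | $\Omega$ | $\Omega$ | $1/2$ | $0$ |
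| $\alpha>1$ | $\{x_1<1/2\}$ | $\{x_1>1/2\}$ | $1$ | $1$ |

For $\alpha>1$, let $\sigma$ be the least energy per length of a straight wall at $\varepsilon=1$. It is attained by a profile that approaches its limits exponentially [16].

Let $I(s)$ be the least energy at $\varepsilon=1$ in a disc of radius $s$ with boundary values $(\sqrt{\bar\rho}\,e^{\mathrm i\theta},\sqrt{1-\bar\rho})$. The minimisation allows the second component to fill the core, so skyrmionic defects are included. Extending a minimiser by its boundary values shows that $I(s)-\pi\bar\rho\ln s$ is non-increasing. Its limit $\gamma$ is finite, as shown in Sect. III A. The energy of the wall and $M$ cores is

$$
E_{\rm d}=\ell\sigma/\varepsilon+M\left[\pi\bar\rho\ln(1/\varepsilon)+\gamma\right].
$$

### C. Ensemble of defects

Let $M\ge4$ be a multiple of $4$. Each component carries $M/4$ vortices of each charge $q_i=\pm1$. Vortex $i$ belongs to component $j(i)$ and sits at $a_i\in\Omega_{j(i)}$.

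Let $G(x,y)=-\ln|x-y|+\dots$ be the Dirichlet Green function of the relevant rectangle, and $R(x)$ its regular part at $y=x$. With $\nabla^\perp=(\partial_2,-\partial_1)$, the velocity of component $j$ is

$$
v_j=\nabla\Theta_j=\sum_{j(i)=j}q_i\nabla^\perp G(\cdot,a_i)\quad\text{in }\Omega_j,
$$

and $v_j=0$ elsewhere. We write $n^a(k)$ for the spectrum of the field $\phi_j^a=\sqrt{\bar\rho}\,1_{\Omega_j}e^{\mathrm i\Theta_j}$.

The point-vortex energy and equations of motion are

$$
H=\pi\bar\rho\Big[\sum_iR(a_i)+\sum_{i\ne l,\ j(i)=j(l)}q_iq_lG(a_i,a_l)\Big],\qquad \dot a_i=U_i(a)=\frac{q_i}{2\pi\bar\rho}\nabla^\perp_{a_i}H. \tag{3}
$$

Thus $U_i$ is the regular part of $v_{j(i)}$ at $a_i$.

We call initial data for Eq. (1) *well prepared at $a$* if, as $\varepsilon\to0$,

$$
\rho_j\to\bar\rho1_{\Omega_j}\ \text{in }L^1,\qquad \operatorname{curl}J_j\to2\pi\bar\rho\sum_{j(i)=j}q_i\delta_{a_i}\ \text{as distributions on }\Omega_j, \tag{4}
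$$

and $E\le E_{\rm d}+H(a)+o(1)$. In the *uniform ensemble* the $a_i$ are independent and uniformly distributed in $\Omega_{j(i)}$. Angular brackets denote its average.

### D. Scaling laws

Fix a shell ratio $\lambda>1$ and set

$$
F^a(K)=\sum_{K\le|k|<\lambda K}n^a(k),\qquad F_0(K)=\int_{K\le|k|<\lambda K}\frac{d^2k}{(2\pi)^2}\left[\frac{4\ell}{|k|^3}+\frac{4\pi^2\bar\rho M}{|k|^4}\right].
$$

**Theorem.** Let $\alpha\ge0$ and $\alpha\ne1$.

(i) *Stationarity.* For almost every $a$, Eq. (3) has a global solution $a(t)$ with distinct positions, and this flow preserves the uniform ensemble. For each such $a$, well-prepared data exist. For all of them and every $T<\infty$, the solutions of Eq. (1) satisfy

$$
\lim_{\varepsilon\to0}\ \sup_{0\le t\le T}\ \sum_k\big|n(k,t)-n^{a(t)}(k)\big|=0. \tag{5}
$$

In particular, the mean spectrum converges to the time-independent function $\langle n^a(k)\rangle$.

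(ii) *Power laws.* As $K/(\sqrt M\ln M)\to\infty$, with $M$ fixed or growing,

$$
\left\langle\left|F^a(K)/F_0(K)-1\right|\right\rangle\to0. \tag{6}
$$

(iii) *Infrared end.* As $M\to\infty$, the distribution of $k/\sqrt{M\ln M}$ under $\langle n^a(k)\rangle$ converges to a centred isotropic Gaussian with variance $\pi\bar\rho/2$ per Cartesian component.

The limit $\varepsilon\to0$ is taken first. By a diagonal argument, $M$, $K$ and $T$ may also grow sufficiently slowly as $\varepsilon\to0$.

## III. Dynamical evolution

Throughout, $C$ denotes constants independent of $\varepsilon$, and we pass to subsequences without relabelling.

### A. Energy of the defects

#### 1. Solitary wall

Write $f=(|\phi_1|,|\phi_2|)$ and $e_f=\frac12|\nabla f|^2+V/\varepsilon^2$, so that

$$
e=e_f+\sum_j\frac{|J_j|^2}{2\rho_j}.
$$

For $\alpha>1$ the minima of $V$ are $f=(1,0)$ and $(0,1)$. Following Modica [17], let $d_j(f)$ be the distance from the $j$-th minimum in the metric $\sqrt{2V}\,|df|$. Then $|\nabla d_j(f)|\le\varepsilon e_f$, and $d_j\le CV$ near that minimum. The two minima are a distance $\sigma$ apart: the energy of a profile is at least its length, and reparametrising a path gives the converse.

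**Lemma 1.** Let $\alpha>1$, $\varepsilon E\le\sigma+o(1)$ and $\int\rho_j\to1/2$. Along a subsequence, $\rho_1$ and $1-\rho_2$ converge in $L^2$ to the indicator of one of the four half-squares. If this half-square is $\Omega_1$, then for every small $\delta>0$

$$
\int_{|x_1-1/2|<\delta}e_f\ \ge\ \sigma/\varepsilon-o(1). \tag{7}
$$

*Proof.* The function $\min(d_1(f),\sigma)$ has total variation at most $\varepsilon E$, and $\int V\to0$. Along a subsequence it therefore converges to $\sigma$ times the indicator of a set of area $1/2$ and relative perimeter at most $1$. Such a set is a half-square, by reflection and the solution of the isoperimetric problem on a flat torus [18]. The densities converge in $L^2$ because $V$ grows quadratically in them.

By lower semicontinuity, the strip of half-width $\delta/2$ contains all but $o(1/\varepsilon)$ of the energy. On each side, between the half-widths $\delta/2$ and $\delta$, we can then choose a vertical line with $\int e\,dx_2=o(1/\varepsilon)$ on which $f$ is close to the respective minimum in the mean.

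Along this line $d_j$ varies by $o(1)$, so $f$ is uniformly close to the minimum. Hence $\int d_j\,dx_2\le C\int V\,dx_2=o(\varepsilon)$. Each horizontal segment between the two lines carries an energy of at least $(\sigma-d_1-d_2)/\varepsilon$, with $d_1,d_2$ evaluated at its ends. Integration over $x_2$ gives Eq. (7). ∎

A solution of Eq. (1) is continuous in time and cannot jump between half-squares. For well-prepared data we therefore have $\rho_j(t)\to\bar\rho1_{\Omega_j}$ uniformly in $t$. For $\alpha<1$ the same follows from $\int V\le\varepsilon^2E$.

#### 2. Vortex and skyrmion cores

We use three standard facts about the scalar functional

$$
\mathrm{GL}_\varepsilon(u;D)=\int_D\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}.
$$

- **(GL1)** If $\mathrm{GL}_\varepsilon(u;D)\le C\ln(1/\varepsilon)$, a subsequence of $\operatorname{curl}\operatorname{Im}(\bar u\nabla u)$ converges to $2\pi\sum_l\nu_l\delta_{y_l}$ in the norm dual to compactly supported Lipschitz functions. The $\nu_l$ are integers, and $\pi\sum|\nu_l|\le\liminf\mathrm{GL}_\varepsilon/\ln(1/\varepsilon)$ [19,20].
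- **(GL2)** Under such convergence, $\mathrm{GL}_\varepsilon(u;B_s(y_l))\ge\pi|\nu_l|\ln(s/\varepsilon)-C-o(1)$ for small $s$, with $C$ independent of $s$ [20].
- **(GL3)** With boundary values $e^{\mathrm i\theta}$ on the unit disc, $\mathrm{GL}_\varepsilon\ge\pi\ln(1/\varepsilon)-C$ [21].

Suppose that $E\le E_{\rm d}+C$ and $\rho_j\to\bar\rho1_{\Omega_j}$. Let $D$ be a disc or rectangle with closure in $\Omega_j$, let $j'$ be the other component, and put

$$
A=1+\int_D\left(e-\tfrac12|\nabla\phi_j|^2\right).
$$

By Eq. (7), $A\le C\ln(1/\varepsilon)$. We claim that

$$
\int_D\left[(\rho_j-\bar\rho)^2+\ell\rho_{j'}\right]\le C\varepsilon^2A^2, \tag{8}
$$

where $C$ is independent of the radius if $D$ is a disc.

For $\alpha<1$ the integrand is at most $CV$. For $\alpha>1$ it is at most $CV+C\,1_{\{\rho_{j'}>1/2\}}$, so we must bound the area of a filled core. Truncate $|\phi_{j'}|$ to the interval $[1/2,1/\sqrt2]$ and subtract $1/2$. The resulting function vanishes on at least half of $D$. Since $V$ is bounded below where it varies, its gradient has integral at most $C\int_D\sqrt V|\nabla\phi_{j'}|\le C\varepsilon A$. The Poincaré–Sobolev inequality now gives $|\{\rho_{j'}>1/2\}\cap D|\le C\varepsilon^2A^2$, which proves Eq. (8).

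For $u=\phi_j/\sqrt{\bar\rho}$ it follows that

$$
\mathrm{GL}_{\varepsilon A}(u;D)\le\frac1{2\bar\rho}\int_D|\nabla\phi_j|^2+C.
$$

Note that $\ln(\varepsilon A)/\ln\varepsilon\to1$. By (GL1) and Eq. (7), the vorticities in $\Omega_1$ and $\Omega_2$ converge along subsequences to quantised point measures, with

$$
\sum|\nu_l|\le M\quad\text{for both components together.} \tag{9}
$$

By (GL2), the energy in a small disc around a unit vortex obeys

$$
E(B_s)\ge\pi\bar\rho\ln\frac{s}{\varepsilon A}+A-C-o(1)\ \ge\ \pi\bar\rho\ln\frac s\varepsilon-C-o(1). \tag{10}
$$

The same argument applies to the minimisers defining $I$, with (GL3) in place of (GL2). There the truncated function vanishes on the boundary. This proves $\gamma>-\infty$.

#### 3. Excess energy

For distinct positions $b_i$, let $v_j$ be the associated velocities and $\Omega^s=\Omega\setminus\bigcup_iB_s(b_i)$. Let $\Sigma$ be the strip in Eq. (7), taken empty for $\alpha<1$. We measure the deviation from a pure defect state by

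$$
\mu=\sum_j\frac{|J_j-\rho_jv_j|^2}{2\rho_j}+e_f\,1_{\Omega\setminus\Sigma}.
$$

Outside $\Sigma$ this equals $\frac12\sum_j|\nabla\phi_j-\mathrm iv_j\phi_j|^2+V/\varepsilon^2$.

**Lemma 2.** Suppose that Eq. (4) holds at $b$, and that $\Delta=\limsup(E-E_{\rm d})-H(b)$ is finite. Then, for all small $s$ and $\delta$,

$$
\limsup_{\varepsilon\to0}\int_{\Omega^s}\mu\le\Delta. \tag{11}
$$

*Proof.* We work along a subsequence realising the upper limit in Eq. (11).

*Step 1: the outer flow.* Eqs. (7) and (10) give $\int_{\Omega^s}|J_j|^2/\rho_j\le C\ln(1/s)$. Hence $J_j$ has a weak limit in $L^{4/3}(\Omega^s)$. By lower semicontinuity, this limit vanishes outside $\Omega_j$ and has squared $L^2(\Omega^s)$ norm at most $C\ln(1/s)$. It has the same curl and circulations as $\bar\rho v_j$, so it equals $\bar\rho(v_j+\nabla\psi_j)$ in $\Omega_j$, with $\psi_j$ single-valued.

Consider the identity

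$$
e=\mu+e_f1_\Sigma+\sum_j\left(v_j\cdot J_j-\tfrac12\rho_j|v_j|^2\right).
$$

The integral of the last sum over $\Omega^s$ converges to

$$
\frac{\bar\rho}2\sum_j\int_{\Omega^s}|v_j|^2+X(s),\qquad X(s)=\bar\rho\sum_j\int_{\Omega^s}v_j\cdot\nabla\psi_j.
$$

By Green's formula, the first term is $M\pi\bar\rho\ln(1/s)+H(b)+o_s(1)$, where $o_s(1)\to0$ as $s\to0$.

The stream function of $v_j$ vanishes on $\partial\Omega_j$ and varies by $O(s)$ on each circle $\partial B_s(b_i)$. Integration by parts gives $|X(s)|\le Cs\sum\oint|\nabla\psi_j|$. The mean of $|X|$ over $(s,2s)$ is thus at most $Cs\sqrt{\ln(1/s)}$. We can therefore choose radii $s_n\to0$ with $X(s_n)\to0$. For $s=s_n$, Eq. (7) yields

$$
\limsup\int_{\Omega^s}\mu\le\Delta-\sum_i\liminf\left[E(B_s(b_i))-\pi\bar\rho\ln\frac s\varepsilon-\gamma\right]+o_s(1). \tag{12}
$$

*Step 2: the cores.* By Eq. (10), the right side of Eq. (12) is bounded uniformly in $n$. Thus $\mu$ converges, away from the points $b_i$, to a finite measure. Let $\kappa$ be $s^2$ plus the mass of this measure in the annulus $s/2\le|x-b_i|\le s$. Then $\kappa\to0$ as $s=s_n\to0$.

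For small $\varepsilon$, choose $s'\in(s/2,s)$ such that $s'\oint_{\partial B_{s'}}\mu\le C\kappa$ and $f$ is close to its bulk value in the mean on this circle. As in Lemma 1, $f$ is then uniformly close to that value. The phases of the non-vanishing components differ from their pure-vortex values, $q_i\theta$ or $0$, by functions $\beta$ with $s'\oint|\partial_\tau\beta|^2\le C\kappa$. For small $\kappa$ these functions are single-valued.

We now extend $\phi|_{B_{s'}}$ outwards in two stages.

- Across a layer of width $\varepsilon$, interpolate the moduli linearly to their bulk values at fixed phases. Since $V$ is comparable to the squared distance from its minimum, this costs $O(\varepsilon\oint e)=o(1)$.
- Up to radius $2s'$, interpolate each $\beta$ linearly to its mean. By Poincaré's inequality on the circle, this costs at most $\pi\bar\rho\ln2+C\kappa$.

Up to constant phases and the symmetries of the energy, the result is admissible for $I(2s'/\varepsilon)$. Therefore

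$$
E(B_{s'})\ge\pi\bar\rho\ln(s'/\varepsilon)+\gamma-C\kappa-o(1).
$$

In the annulus between $s'$ and $s$, the triangle inequality for $\nabla\phi_j=\mathrm iv_j\phi_j+(\nabla\phi_j-\mathrm iv_j\phi_j)$ gives an energy of at least $\pi\bar\rho\ln(s/s')-C\sqrt\kappa-o(1)$.

Each lower limit in Eq. (12) is thus at least $-C\sqrt\kappa$. Letting $n\to\infty$ proves Eq. (11), since the domains $\Omega^{s_n}$ increase. ∎

Well-prepared data are obtained from $\phi^a$ as follows. Within $\sqrt\varepsilon$ of the wall, insert the optimal profile, cut off at its exponentially small tails, and continue $\Theta_j$ by reflection. In each disc $B_{\sqrt\varepsilon}(a_i)$, insert a rescaled minimiser of $I(\varepsilon^{-1/2})$. Match the regular parts of the phases in the annulus out to $2\sqrt\varepsilon$, and smooth the result.

The wall, the cores and the outer flow then contribute

$$
\ell\sigma/\varepsilon,\qquad M\left[\pi\bar\rho\ln\varepsilon^{-1/2}+\gamma\right],\qquad M\pi\bar\rho\ln\varepsilon^{-1/2}+H(a),
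$$

each up to $o(1)$. Eq. (4) holds because each shrinking disc has the correct circulation, and $\int|\operatorname{curl}J_j|=O(\ln(1/\varepsilon))$ on it.

### B. Motion of the defects

#### 1. Tracking the vortices

Let $a(t)$ solve Eq. (3) on $[0,T]$. Choose $r$ such that the discs $B_{4r}(a_i(t))$ are disjoint and lie in the respective rectangles. Let $\Psi$ be a smooth radial function that decreases strictly from $\Psi(0)=1$ to $0$ at radius $r$, and vanishes beyond. Let $T_\varepsilon\le T$ be the largest time up to which

$$
Y_i(t)=\frac{q_i}{2\pi\bar\rho}\int\Psi(x-a_i(t))\operatorname{curl}J_{j(i)}\ \ge\ \frac12\qquad\text{for all }i.
$$

Initially $Y_i\to1$. Along any sequence of times $t\le T_\varepsilon$, each disc $B_r(a_i(t))$ contains at least one limiting vortex. By Eq. (9) it contains exactly one, with the correct charge and component, and there are no others.

We locate it by

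$$
b_i^\varepsilon(t)=a_i(t)+\frac{q_i}{2\pi\bar\rho}\int\eta(x-a_i(t))\operatorname{curl}(J_1+J_2),
$$

where $\eta$ is smooth, equals $y$ for $|y|\le2r$, and vanishes for $|y|\ge3r$. For $\alpha>1$ the minority current does not contribute in the limit, since it tends to zero in $L^1(B_{3r})$ by Eq. (8).

The sequence of times was arbitrary. Hence Eq. (4) holds at $b^\varepsilon(t)$ uniformly for $t\le T_\varepsilon$. Conservation of $E$ and $H$, together with Lemma 2, gives the uniform bound

$$
\int_{\Omega^s}\mu\le H(a(t))-H(b^\varepsilon(t))+o(1)\le C|b^\varepsilon(t)-a(t)|+o(1), \tag{13}
$$

where $\mu$ and $\Omega^s$ refer to $b^\varepsilon(t)$.

#### 2. Equation of motion

For each Cartesian component of $\eta$, put $Z=\nabla^\perp\eta$. This field is divergence free, so the pressure drops out of Eq. (2). The time dependence of $\eta(x-a_i(t))$ cancels $\dot a_i$ up to $o(1)$, leaving

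$$
\dot b_i^\varepsilon=\frac{q_i}{2\pi\bar\rho}\int\Pi:\nabla Z+o(1).
$$

The integrand is supported in $2r\le|x-a_i|\le3r$, away from the cores and the wall.

Insert $\nabla\phi_j=\mathrm iv_j\phi_j+(\nabla\phi_j-\mathrm iv_j\phi_j)$. The leading term of $\Pi$ is $\bar\rho\sum_jv_j\otimes v_j$. Away from the vortices, the tensor $v\otimes v-\frac12|v|^2\mathbb 1$ is divergence free. A component that is regular in the disc therefore contributes nothing. For the component carrying the vortex, let $\hat n$ be the outward normal of $B_s(b_i)$. Then

$$
\int v\otimes v:\nabla Z=-\lim_{s\to0}\oint_{\partial B_s(b_i)}\left[(v\cdot Z)(v\cdot\hat n)-\tfrac12|v|^2Z\cdot\hat n\right]=2\pi q_i\,U_i\cdot\nabla\eta(b_i-a_i).
$$

We obtain

$$
\dot b_i^\varepsilon=U_i(b^\varepsilon)+\sum_j\int z_{ij}(J_j-\rho_jv_j)+O\Big(\int_{\Omega^s}\mu\Big)+o(1), \tag{14}
$$

where $s<r$ is fixed. The bounded matrices $z_{ij}$ are supported in the annulus and depend continuously on $a$ and $b^\varepsilon$. By Eq. (13), the $b^\varepsilon$ are uniformly Lipschitz. Along a subsequence, $T_\varepsilon\to T_*$ and $b^\varepsilon\to b$ uniformly.

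It remains to show that the linear term in Eq. (14) averages out. As in Step 1 of Lemma 2, the weak space-time limit of $J_j$ away from the vortices is $\bar\rho(v_j+\nabla\psi_j)1_{\Omega_j}$. Eq. (13) bounds $\nabla\psi_j(t)$ in $L^2(\Omega_j)$.

Test the continuity equation with $\tau(t)w(x)$, where $w$ is smooth up to the boundary and constant near each $b_i(t)$ for $t$ in the support of $\tau$. The limiting density is independent of time, and $v_j$ is divergence free and tangent to $\partial\Omega_j$. Therefore

$$
\int_{\Omega_j}\nabla\psi_j\cdot\nabla w=0\quad\text{for almost every }t.
$$

Points have zero capacity, so such functions $w$ are dense in $H^1(\Omega_j)$. Hence $\nabla\psi_j=0$. In particular, the wall acts on the flow as an impermeable boundary.

Integrating Eq. (14) and using Eq. (13) now gives $|b-a|(t)\le C\int_0^t|b-a|$, so $b=a$ on $[0,T_*]$. Consequently $Y_i(T_\varepsilon)\to1$, which forces $T_\varepsilon=T$ for small $\varepsilon$.

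By Eq. (13), $\nabla(\phi_je^{-\mathrm i\Theta_j})\to0$ in $L^2$ on compact subsets of $\Omega_j$ that avoid the vortices, uniformly in time. Poincaré's inequality and the convergence of the densities give

$$
\sup_{t\le T}\ \min_{c\in\mathbb R}\ \big\|\phi_j(t)-e^{\mathrm ic}\phi_j^{a(t)}\big\|_{L^2(\Omega)}\to0.
$$

Parseval's identity proves Eq. (5).

#### 3. Stationarity of the ensemble

The flow (3) is divergence free. To exclude collisions we adapt the argument of Dürr and Pulvirenti [22] to a rectangle. Set

$$
\Phi=\sum_i[C-R(a_i)]+\sum_{i<l}G(a_i,a_l)\ \ge0,
$$

where the second sum runs over pairs in the same rectangle. This function is integrable. It diverges when two vortices meet or one reaches the boundary.

The derivative $\dot\Phi$ contains three kinds of terms. The terms $\nabla R\cdot\nabla^\perp R$ and $\nabla G(a_i,a_l)\cdot\nabla^\perp G(a_i,a_l)$ vanish. The terms with three different vortices are integrable, because $\int|\nabla_xG(x,y)|\,dy\le C$. The remaining terms have the form $\nabla R(x)\cdot\nabla_x^\perp G(x,y)$.

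For these, place the origin at a corner, and let $\Gamma$ be the Green function of the doubled periodic rectangle. The method of images gives

$$
\begin{aligned}G(x,y)&=\sum_{s_1,s_2=\pm1}s_1s_2\,\Gamma(x_1-s_1y_1,\,x_2-s_2y_2),\\ R(x)&=\text{const}-\Gamma(2x_1,0)-\Gamma(0,2x_2)+\Gamma(2x_1,2x_2).\end{aligned} \tag{15}
$$

The gradient of the last term of $R$ is bounded by $C$ over the distance to the nearest corner, which is integrable.

The term $\Gamma(2x_1,0)$ contributes at most $C|\partial_2G|/d$, where $d$ is the distance from $x$ to the vertical sides. By Eq. (15), $\partial_2G$ consists of differences of translates of $\partial_2\Gamma$ by $2d$. Hence $\int|\partial_2G|\,dy\le Cd\ln(2/d)$, and this contribution is integrable too. The term $\Gamma(0,2x_2)$ is treated in the same way.

Thus $\langle|\dot\Phi|\rangle<\infty$. By Liouville's theorem and Markov's inequality, the probability that $\Phi$ reaches a level $\Phi_0$ before time $T$ is at most $(\langle\Phi\rangle+T\langle|\dot\Phi|\rangle)/\Phi_0$. Letting $\Phi_0\to\infty$ gives global existence almost surely, in both time directions, and hence invariance. Dominated convergence in Eq. (5), for any measurable choice of data, completes part (i).

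### C. Momentum spectrum

#### 1. Power laws

Let $h$ be a smooth real radial function with zero mean, supported in the unit disc, and let $h_K(x)=K^2h(Kx)$. With all fields extended to $\mathbb T$,

$$
\sum_k\hat h(k/K)^2\,n^a(k)=\sum_j\int_\Omega|h_K*\phi_j^a|^2. \tag{16}
$$

The hypothesis of part (ii) implies $\vartheta=MK^{-2}\ln^2K\to0$. Constants in this subsection are independent of $M$ and $K$.

Fix a component $j$ and a number $\Lambda\ge8$. Call a vortex of this component *near* $x$ if $|x-a_i|<\Lambda/K$. We compare the integrand in Eq. (16) with the sum of isolated defect contributions,

$$
W(x)=\bar\rho\sum_{i\ \rm near}P(K(x-a_i))+\ell\,|h_K*1_{\Omega_j}|^2(x),\qquad P=|h*e^{\mathrm i\theta}|^2.
$$

The function $P$ is bounded and decays as $|x|^{-4}$.

For $x$ within $1/K$ of $\Omega_j$ and $|y|\le1/K$, let $S(y)$ be the phase increment from $x$ to $x+y$ caused by the other vortices of the component and their images. It is harmonic in $y$. By Eq. (15), vortex $i$ contributes at most $C/(K|x-a_i|)$. The charges sum to zero, so $S$ is a sum of independent centred variables. Their second and fourth moments are at most $CK^{-2}\ln K$ and $C(K\Lambda)^{-2}$. Hence

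$$
\langle S^2\rangle\le C\vartheta,\qquad\langle S^4\rangle\le C\frac M{K^2}\left(\vartheta+\Lambda^{-2}\right). \tag{17}
$$

We estimate the mean of $\int\big||h_K*\phi_j^a|^2-W\big|$ in four cases.

1. *No near vortex, and $x$ farther than $1/K$ from the wall.* Here $W=0$. The mean-value property gives $\int h_K=\int h_KS=0$, so $|h_K*\phi_j^a|^2\le C\int|h_K|S^4$. The contribution is at most $CMK^{-2}(\vartheta+\Lambda^{-2})$.

2. *No near vortex, and $x$ within $1/K$ of the wall.* The error is at most $C\int|h_K||S|$ on a set of area $2/K$. The contribution is at most $C\ell\sqrt\vartheta/K$.

3. *One near vortex, and $x$ at distance $d>2\Lambda/K$ from $\partial\Omega_j$.* This has probability at most $CM\Lambda^2/K^2$. The images of the near vortex change the phase by $O(1/(Kd))$. Conditionally on its position, the others change it by $O(\sqrt\vartheta+1/K)$ in the mean. The contribution is at most $CM\Lambda^2K^{-2}(\sqrt\vartheta+K^{-1}\ln K)$.

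4. *Several near vortices, or a near vortex with $d\le2\Lambda/K$.* The error is at most $C$ times the number of near vortices. The contribution is at most $C(M\Lambda^2/K^2)^2+CM\Lambda^3/K^3$.

The total is at most $CMK^{-2}(\Lambda^{-2}+o(1))+o(\ell/K)$.

In $\int W$, each vortex contributes $\bar\rho K^{-2}[\int P-O(\Lambda^{-2})]$, except for a mean fraction $O(\Lambda/K)$ near the boundary. The Fourier transform of $e^{\mathrm i\theta}$ has modulus $2\pi/|k|^2$, and that of a unit step has modulus $1/|k_1|$. Thus

$$
K^{-2}\!\int P=\int\frac{d^2k}{(2\pi)^2}\,\hat h(k/K)^2\,\frac{4\pi^2}{|k|^4},
$$

and, for $\alpha>1$,

$$
\sum_j\int_\Omega|h_K*1_{\Omega_j}|^2=2\int_{\mathbb R}\frac{dk_1}{2\pi}\,\frac{\hat h(k_1/K)^2}{k_1^2}=\int\frac{d^2k}{(2\pi)^2}\,\hat h(k/K)^2\,\frac4{|k|^3}.
$$

Letting $\Lambda\to\infty$ proves Eq. (6) with the weight $\hat h^2$ in place of the sharp shell. The error is $o(\ell/K+M/K^2)$ in the mean.

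By scaling and polarisation, the same holds for products $\hat h_1\hat h_2$ of any such filters with compact support. Choose $h_0$ with $\hat h_0\ne0$ on $[1/2,2\lambda]$, for example the Laplacian of a narrow bump. A continuous weight supported in this interval can be approximated by $\hat h_0\cdot(\hat h_0\hat h_3)$, with $h_3$ a radial test function and an error bounded by an arbitrarily small multiple of $\hat h_0^2$. Enclosing the shell between continuous weights proves part (ii).

#### 2. Infrared peak

Fix an interior point $x\in\Omega_j$. Let $\varphi$ be the phase increment from $x$ to $x+y$ due to one uniformly placed vortex and its images. At distance $d\ge2|y|$ and relative angle $\theta$,

$$
\varphi=\pm|y|\sin\theta/d+O(|y|+|y|^2/d^2).
$$

Smaller distances have probability $O(|y|^2)$. Since $|\Omega_j|=1/(2\bar\rho)$, expanding the exponential gives

$$
|\langle e^{\mathrm i\varphi}\rangle|^2=1-2\pi\bar\rho\,|y|^2\ln(1/|y|)+O(|y|^2).
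$$

There are $M/4$ independent pairs of opposite charges. For $y=z/\sqrt{M\ln M}$,

$$
\langle\bar\phi_j^a(x)\phi_j^a(x+y)\rangle=\bar\rho\,|\langle e^{\mathrm i\varphi}\rangle|^{M/2}\ \longrightarrow\ \bar\rho\,e^{-\pi\bar\rho|z|^2/4}.
$$

Averaging over $x$ and summing over $j$ gives the characteristic function of $\langle n^a(k)\rangle$. Lévy's continuity theorem proves part (iii). ∎

#### 3. Other initial distributions

The power laws do not require an exactly uniform ensemble. Suppose that the initial positions have relative entropy at most $D$ with respect to it, where $D$ is independent of $M$. The flow conserves this entropy. An event of uniform probability $p$ then has probability at most $(D+\ln2)/\ln(1/p)$ at every time. Hence $F^{a(t)}/F_0\to1$ in probability, with a bound independent of $t$.

### D. Scaling in the immiscible regime

We restore units and normalise the spectrum to the total density $n_0$. With the wall length per area $\ell_w=1/L$ and the vortex density $n_v=M/L^2$, the shell-averaged spectrum is

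$$
n(k)\simeq n_0\left[\frac{4\ell_w}{k^3}+\frac{4\pi^2n_v}{k^4}\right]. \tag{18}
$$

Neither amplitude depends on $\alpha$ or on whether the cores are filled. The logarithmic slope of Eq. (18) is

$$
\zeta(k)=3+\frac{k_*}{k+k_*},\qquad k_*=\frac{\pi^2n_v}{\ell_w}=\frac{\pi^2M}{L}. \tag{19}
$$

It equals $3.5$ at $k_*$ and stays between $3.25$ and $3.75$ for $k_*/3<k<3k_*$. A fit over this range, almost a decade, would give an exponent close to the one reported in Ref. [1].

For large $M$ the two exponents separate:

$$
\zeta=4\quad\text{for }\sqrt M\ln M\ll kL\ll M,\qquad\zeta=3\quad\text{for }kL\gg M.
$$

This is the ordering expected in Ref. [1], with two qualifications. First, increasing $L/\xi$ at bounded $M$ extends only the range with $\zeta=3$. Second, $\zeta=4$ does not persist as $k\to0$. By part (iii), almost all particles lie in a Gaussian peak at $kL\sim\sqrt{M\ln M}$. The lower end of our range is therefore optimal up to a factor $\sqrt{\ln M}$.

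For the spin density, much less preparation is needed. Lemma 1 allows any excess energy $o(1/\varepsilon)$, including sound and arbitrary vortex configurations. For all such solutions with equal populations, $S^z=\rho_1-\rho_2$ converges to a step of height $2$, uniformly over all times. Its structure factor has the shell-averaged tail $8\ell_w/k^3$.

### E. Scaling in the miscible regime

For $\alpha<1$ each vortex involves half of the total density, and

$$
n(k)\simeq\frac{2\pi^2n_0n_v}{k^4}\qquad\text{for }kL\gg\sqrt M\ln M.
$$

Here $n_v$ counts the vortices of both components. The exponent $\zeta=4$ of Ref. [1] is thus exact for this ensemble at every $0\le\alpha<1$. At equal vortex density, its amplitude is half that in the immiscible regime.

## IV. Conclusions

We have shown that the coupled Gross-Pitaevskii equations possess, in the limit of small healing length, stationary non-thermal ensembles on both sides of the miscible-immiscible transition. Their exponents, amplitudes, crossover scale and infrared peak follow from the equations of motion without a kinetic closure. The amplitudes agree with Porod's law for isolated defects. The theorem establishes that the dynamics maintains them, and specifies the momenta at which they apply. Eq. (19) can be tested without fit parameters by counting vortices and measuring the wall length.

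The result concerns well-prepared states with a straight wall and no thermal background. It does not show that the instabilities used in Ref. [1] drive the gas into these states, and it does not describe the later annihilation of defects. It also excludes the point $\alpha=1$, where walls and vortices lose their topological protection and the observed exponent $\zeta\simeq3$ requires a different argument.
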